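\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\epsilon}
\newcommand{\A}{\mathcal{A}}

\title[A short proof of the multiscale homogenization rate]{A Short Proof of the Rate of Convergence in Multiscale Periodic Homogenization of Convex Hamilton--Jacobi Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Han and Jang that convex Hamilton--Jacobi equations with Hamiltonian $H(x,x/\e,p)$ homogenize with error $O(\e+t\sqrt{\e})$. We compare the solutions at scales $\e$ and $\e/2$ with each other and sum a geometric series. A single argument, based on the Borsuk--Ulam theorem and the Lipschitz bound for solutions, gives both the upper and the lower bound. It needs no metric problem, no effective Lagrangian and no gluing of curves. The $O(\e)$ rate for $H=H(y,p)$, on which the original proof rests, is obtained as a special case, and the rate for the static problem as a corollary.
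\end{abstract}

\maketitle

\section{Introduction}
Let $\T^n=\R^n/\Z^n$, and let $H=H(x,y,p):\R^n\times\T^n\times\R^n\to\R$ be continuous, coercive and convex in $p$. For $\e>0$, denote by $u^\e$ the viscosity solution of
\begin{equation}\label{eq:eps}
\left\{\begin{aligned}
u^\e_t+H\Big(x,\frac{x}{\e},Du^\e\Big)&=0 &&\text{in }\R^n\times(0,\infty),\\
u^\e(\cdot,0)&=g &&\text{on }\R^n.
\end{aligned}\right.
\end{equation}
As $\e\to0$, these functions converge locally uniformly to the viscosity solution $u$ of
\begin{equation}\label{eq:eff}
\left\{\begin{aligned}
u_t+\overline{H}(x,Du)&=0 &&\text{in }\R^n\times(0,\infty),\\
u(\cdot,0)&=g &&\text{on }\R^n.
\end{aligned}\right.
\end{equation}
Here $\overline H(x,p)$ is the unique constant for which the cell problem
\begin{equation}\label{eq:cell}
H(x,y,p+D\chi(y))=\overline H(x,p),\qquad y\in\T^n,
\end{equation}
has a Lipschitz viscosity solution $\chi$. Han and Jang \cite{HJ} proved that $|u^\e-u|\le C(\e+t\sqrt\e)$. The purpose of this paper is to give a much shorter proof, under the same assumptions and without quoting any quantitative homogenization result.

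\subsection{Relevant Literature}
The convergence $u^\e\to u$ goes back to Lions, Papanicolaou and Varadhan \cite{LPV} and Evans \cite{Ev}. Capuzzo-Dolcetta and Ishii \cite{CDI} obtained the rate $O(\e^{1/3})$ without convexity. For convex $H=H(y,p)$, Mitake, Tran and Yu \cite{MTY} proved $u^\e-u\ge -C\e$, and Cooperman \cite{Co} proved a two-sided bound with a logarithmic loss. Tran and Yu \cite{TY} reached the optimal rate $O(\e)$ by adapting Burago's work on periodic metrics \cite{Bu}. For Hamiltonians that also depend on $x$, Tu \cite{Tu} treated a class of one-dimensional problems, and \cite{HJ} treated all dimensions.

The proof in \cite{HJ} has two layers. The first, from \cite{Bu,TY}, concerns the least action $m(t,x,y)$ between two points when the slow variable is frozen. Two surgeries on curves show that $|m(2t,0,2y)-2m(t,0,y)|\le C$. In each of them, pieces of a curve are translated and joined by segments, and the time spent on the segments is recovered by speeding up a carefully chosen part of the curve. It follows that $m$ is within a constant of its homogenized limit. The second layer freezes the slow variable on time intervals of length $\sqrt\e$, applies the first layer, and unfreezes the variable in the control formula for $u$. Recent extensions of the theory, such as \cite{MNT,Pa,SY}, also work through the metric problem. We know of no proof of the theorem of \cite{HJ} that avoids it.

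\subsection{Settings}\label{sec:settings}
As in \cite{HJ}, the initial datum $g$ is bounded and Lipschitz, and $H$ satisfies the following.
\begin{itemize}
\item[(H1)] $H$ is bounded and uniformly continuous on $\R^n\times\T^n\times\{|p|\le R\}$ for every $R>0$.
\item[(H2)] $H(x,y,p)\to+\infty$ as $|p|\to\infty$, uniformly in $(x,y)$.
\item[(H3)] $H(x,y,\cdot)$ is convex for every $(x,y)$.
\item[(H4)] For some $\Lambda\ge0$, the function $H(\cdot,y,p)$ is $\Lambda$-Lipschitz for every $(y,p)$.
\end{itemize}
We take for granted the basic theory of viscosity solutions, for which we refer to \cite{Tr}. The main proof uses three classical facts.

\smallskip
\emph{The Lipschitz bound.} For all $\e>0$, $x,x'\in\R^n$ and $t,t'\ge0$,
\begin{equation}\label{eq:lip}
|u^\e(x,t)-u^\e(x',t')|\le K\big(|x-x'|+|t-t'|\big).
\end{equation}
Indeed, comparison gives $|u^\e_t|\le K_0:=\sup\{|H(x,y,p)|:|p|\le\|Dg\|_{L^\infty}\}$. It then suffices to take $K\ge K_0$ so large that $H(x,y,p)>K_0$ whenever $|p|>K$.

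\smallskip
\emph{The optimal control formula.} Put $B:=\sup\{|H(x,y,p)|:|p|\le K+1\}$. The Hamiltonian
\[
\widehat H(x,y,p):=\max\big\{H(x,y,p),\,|p|^2-(K+1)^2-B\big\}
\]
is superlinear, satisfies (H1)--(H4) with the same $\Lambda$, and equals $H$ for $|p|\le K+1$. By \eqref{eq:lip}, $u^\e$ also solves \eqref{eq:eps} with $\widehat H$ in place of $H$. Hence, with $L(x,y,v):=\sup_p\{p\cdot v-\widehat H(x,y,p)\}$,
\begin{equation}\label{eq:control}
u^\e(x,t)=\inf\left\{g(\gamma(0))+\int_0^tL\Big(\gamma,\frac\gamma\e,\dot\gamma\Big)ds\ :\ \gamma\in \mathrm{AC}([0,t];\R^n),\ \gamma(t)=x\right\},
\end{equation}
where AC stands for absolutely continuous. In particular, for $0\le\tau\le\tau'$ and $\eta\in\mathrm{AC}([\tau,\tau'];\R^n)$, we have the dynamic programming inequality
\begin{equation}\label{eq:dpp}
u^\e(\eta(\tau'),\tau')-u^\e(\eta(\tau),\tau)\le\int_\tau^{\tau'}L\Big(\eta,\frac\eta\e,\dot\eta\Big)ds.
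\end{equation}
The function $L$ is continuous, periodic in $y$, and satisfies
\begin{equation}\label{eq:L}
|L(x,y,v)-L(x',y,v)|\le\Lambda|x-x'|,\qquad L(x,y,v)\ge(K+1)|v|-B.
\end{equation}
The first bound holds because $L(\cdot,y,v)$ is a supremum of $\Lambda$-Lipschitz functions. For the second, restrict the supremum to $|p|\le K+1$.

\smallskip
\emph{Convergence without a rate.} For every $(x,t)$,
\begin{equation}\label{eq:qual}
\lim_{\e\to0}u^\e(x,t)=u(x,t).
\end{equation}
See \cite{LPV,Ev}. The usual argument is recalled in the Appendix.

\subsection{Main results and proof strategies}
The following is \cite[Theorem 1.1]{HJ}.

\begin{theorem}\label{thm:main}
Let $H$ satisfy {\rm(H1)--(H4)}, and let $g$ be bounded and Lipschitz. There is a constant $C=C(n,H,\|Dg\|_{L^\infty})$ such that the solutions of \eqref{eq:eps} and \eqref{eq:eff} satisfy, for all $\e\in(0,1)$ and $x\in\R^n$,
\[
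|u^\e(x,t)-u(x,t)|\le
\begin{cases}
Ct\sqrt\e&\text{if }t\ge\sqrt\e,\\
C\min\{t,\e\}&\text{if }0<t<\sqrt\e.
\end{cases}
\]
In fact, $C$ depends only on $n$ and on upper bounds for $K$, $B$ and $\Lambda$.
\end{theorem}

The static estimate \cite[Theorem 1.2]{HJ} was originally proved by a second pass through the whole argument. We deduce it from Theorem \ref{thm:main} by comparison.

\begin{theorem}\label{thm:static}
Let $H$ satisfy {\rm(H1)--(H4)}. For $\lambda,\e\in(0,1)$, let $v^\e$ and $v$ be the bounded viscosity solutions of
\[
\lambda v^\e+H\Big(x,\frac x\e,Dv^\e\Big)=0\qquad\text{and}\qquad\lambda v+\overline H(x,Dv)=0\qquad\text{in }\R^n.
\]
Then $\|v^\e-v\|_{L^\infty(\R^n)}\le C\sqrt\e/\lambda$, where $C=C(n,H)$.
\end{theorem}

For examples concerning the sharpness of these bounds and the need for (H4), see \cite[Section 4]{HJ}.

Theorem \ref{thm:main} will follow from one inequality in which $u$ does not appear:
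\begin{equation}\label{eq:key}
u^{r\e}(x,t)\le u^\e(x,t)+C(\e+t\sqrt\e)\qquad\text{for }r\in\{\tfrac12,2\},\ \e\in(0,1).
\end{equation}
To see why it holds, take a short arc of a nearly optimal curve for $u^\e$. Dilating it by $r$ in space and time preserves its velocity and adapts it to the period $r\e$. If $r=\frac12$, two dilated copies have the same total displacement, duration and action as the arc, up to the change in the slow variable. If $r=2$, the same is true of the dilated copies of at most $n+3$ subarcs, which the Borsuk--Ulam theorem provides. The copies may be translated only by multiples of the period, so they line up with gaps of size $O(\e)$. We leave the gaps open. The increase of $u^{r\e}$ along a copy is bounded by \eqref{eq:dpp}, and its increase across a gap is bounded by \eqref{eq:lip}.

Several ingredients are borrowed. Halving a curve, translating the pieces and summing over dyadic scales are ideas of Burago \cite{Bu}, brought to this subject in \cite{TY}. Cutting in a space that has an extra coordinate for the value appears in \cite{MNT}. The time step $\sqrt\e$ is that of \cite{HJ}. What is new here, to our knowledge, is to apply the doubling to the solutions themselves, as in \eqref{eq:key}. This removes both surgeries, the metric and its homogenized limit, the frozen problems and the uniformity of their constants, and the control formula for $u$. We also need neither the existence of minimizers nor a bound on their speed.

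\subsection*{Organization of this paper}
Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:static} derives Theorem \ref{thm:static} from it. The Appendix recalls why \eqref{eq:qual} holds.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Preliminaries}
The Borsuk--Ulam theorem states that every continuous odd map from the unit sphere $S^d\subset\R^{d+1}$ to $\R^d$ has a zero \cite[Theorem 2.1.1]{Ma}. The case $r=2$ of the next lemma is a form of Burago's cutting lemma \cite{Bu}, closely related to the Hobby--Rice theorem \cite{HR}. We include the known proof, which \cite{TY} attributes to Burago and Perelman.

\begin{lemma}\label{lem:cut}
Let $\xi:[a,b]\to\R^d$ be continuous and let $r\in\{\frac12,2\}$. There are $m\le d+1$ intervals $[a_i,b_i]\subset[a,b]$, not necessarily distinct, such that
\[
r\sum_{i=1}^m\big(\xi(b_i)-\xi(a_i)\big)=\xi(b)-\xi(a).
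\]
\end{lemma}

\begin{proof}
If $r=\frac12$, take $[a,b]$ twice. Let $r=2$. For $\omega\in S^d$, put $s_i:=a+(b-a)\sum_{j\le i}\omega_j^2$ for $0\le i\le d+1$, and
\[
F(\omega):=\sum_{i=1}^{d+1}\operatorname{sgn}(\omega_i)\big(\xi(s_i)-\xi(s_{i-1})\big).
\]
The map $F$ is odd. It is continuous because its $i$-th term tends to $0$ as $\omega_i\to0$. At a zero of $F$, the increments with $\omega_i>0$ and those with $\omega_i<0$ have equal sums. These two sums add up to $\xi(b)-\xi(a)$, so we take the intervals $[s_{i-1},s_i]$ with $\omega_i>0$.
\end{proof}

For the rest of this section, let $\e\in(0,1)$, $r\in\{\frac12,2\}$ and $\delta:=r\e$. Given an absolutely continuous curve $\gamma$, we denote its graph, its length and its action at scale $\e$ by
\[
X(s):=(\gamma(s),s),\qquad \ell(a,b):=\int_a^b|\dot\gamma|\,ds,\qquad \A(a,b):=\int_a^bL\Big(\gamma,\frac\gamma\e,\dot\gamma\Big)ds.
\]
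The second lemma says that an arc at scale $\e$ bounds an increment of $u^\delta$ from any starting point.

\begin{lemma}\label{lem:copy}
Let $\gamma\in\mathrm{AC}([a,b];\R^n)$ and $P=(z,\tau)\in\R^n\times[0,\infty)$, and put $P':=P+r(X(b)-X(a))$. Then
\[
u^\delta(P')-u^\delta(P)\le r\A(a,b)+2K\sqrt n\,\delta+\Lambda r(b-a)\big(|z-\gamma(a)|+\ell(a,b)+\sqrt n\,\delta\big).
\]
\end{lemma}

\begin{proof}
Choose $k\in\Z^n$ such that $q:=r\gamma(a)+\delta k-z$ satisfies $|q|\le\sqrt n\,\delta$, and define
\[
\eta(\tau+r(s-a)):=r\gamma(s)+\delta k,\qquad s\in[a,b].
\]
The graph of $\eta$ runs from $P+(q,0)$ to $P'+(q,0)$. At the time $\tau+r(s-a)$ we have $\eta/\delta=\gamma(s)/\e+k$ and, almost everywhere, $\dot\eta=\dot\gamma(s)$. Hence \eqref{eq:lip} and \eqref{eq:dpp} for $u^\delta$, together with periodicity, give
\[
u^\delta(P')-u^\delta(P)\le 2K|q|+r\int_a^bL\Big(r\gamma(s)+\delta k,\frac{\gamma(s)}\e,\dot\gamma(s)\Big)ds.
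\]
Since $|r-1|\le1$,
\[
|r\gamma(s)+\delta k-\gamma(s)|=\big|z-\gamma(a)+(r-1)(\gamma(s)-\gamma(a))+q\big|\le|z-\gamma(a)|+\ell(a,b)+\sqrt n\,\delta.
\]
The first bound in \eqref{eq:L} now yields the claim.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $x\in\R^n$ and $t>0$. Constants $C$ depend only on $n$ and on upper bounds for $K,B,\Lambda$.

\medskip
Step 1: Choose a curve.
\medskip

By \eqref{eq:control}, there is $\gamma\in\mathrm{AC}([0,t];\R^n)$ with $\gamma(t)=x$ and
\begin{equation}\label{eq:near}
g(\gamma(0))+\A(0,t)\le u^\e(x,t)+\e t.
\end{equation}
By \eqref{eq:L}, \eqref{eq:near} and \eqref{eq:lip},
\[
(K+1)\ell(0,t)-Bt\le\A(0,t)\le u^\e(x,t)-u^\e(\gamma(0),0)+t\le K\ell(0,t)+(K+1)t.
\]
Thus $\ell(0,t)\le(B+K+1)t$.

\medskip
Step 2: Change the scale on one time interval.
\medskip

Let $[a,b]\subset[0,t]$. Lemma \ref{lem:cut}, applied to $\xi(s)=(X(s),\A(a,s))\in\R^{n+2}$, gives $m\le n+3$ intervals $[a_i,b_i]\subset[a,b]$ with
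\begin{equation}\label{eq:match}
r\sum_{i=1}^m\big(X(b_i)-X(a_i)\big)=X(b)-X(a),\qquad r\sum_{i=1}^m\A(a_i,b_i)=\A(a,b).
\end{equation}
In particular, $r\sum_i(b_i-a_i)=b-a$. Define points $P_i=(z_i,\tau_i)$ by
\[
P_0:=X(a),\qquad P_i:=P_{i-1}+r\big(X(b_i)-X(a_i)\big).
\]
Then $\tau_i\ge a\ge0$ and $P_m=X(b)$. Moreover $|z_{i-1}-\gamma(a)|\le2(i-1)\ell(a,b)$, so that
\[
|z_{i-1}-\gamma(a_i)|+\ell(a_i,b_i)\le 2i\,\ell(a,b)\le2(n+3)\ell(a,b).
\]
Apply Lemma \ref{lem:copy} to $\gamma|_{[a_i,b_i]}$ with $P=P_{i-1}$, and sum over $i$. By \eqref{eq:match},
\begin{equation}\label{eq:block}
u^\delta(X(b))-u^\delta(X(a))\le\A(a,b)+2(n+3)K\sqrt n\,\delta+\Lambda(b-a)\big(2(n+3)\ell(a,b)+\sqrt n\,\delta\big).
\end{equation}

\medskip
Step 3: Sum over the time intervals.
\medskip

Divide $[0,t]$ into $N:=\lceil t/\sqrt\e\,\rceil$ intervals of equal length and add the inequalities \eqref{eq:block}. Since $u^\delta(X(0))=g(\gamma(0))$ and $\delta\le2\e$, we get
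\[
u^\delta(x,t)\le g(\gamma(0))+\A(0,t)+C\Big(N\e+\frac tN\,\ell(0,t)+\e t\Big).
\]
Here $N\e\le\e+t\sqrt\e$, $t/N\le\sqrt\e$ and $\e t\le t\sqrt\e$. Together with Step 1, this proves \eqref{eq:key}.

\medskip
Step 4: Sum over the scales.
\medskip

Use \eqref{eq:key} at the scale $\e$ with $r=\frac12$, and at the scale $\e/2$ with $r=2$. This gives
\[
|u^\e(x,t)-u^{\e/2}(x,t)|\le C(\e+t\sqrt\e)\qquad\text{for all }\e\in(0,1).
\]
By \eqref{eq:qual},
\begin{equation}\label{eq:final}
|u^\e(x,t)-u(x,t)|\le C\sum_{j=0}^\infty\big(2^{-j}\e+2^{-j/2}t\sqrt\e\big)\le 4C(\e+t\sqrt\e).
\end{equation}
We have $\e+t\sqrt\e\le2t\sqrt\e$ if $t\ge\sqrt\e$, and $\e+t\sqrt\e\le2\e$ if $t<\sqrt\e$. Finally, \eqref{eq:lip} and \eqref{eq:qual} show that $u^\e(x,t)$ and $u(x,t)$ are both within $Kt$ of $g(x)$, so they differ by at most $2Kt$. The theorem follows.
\end{proof}

\begin{remark}
If $H=H(y,p)$, then $\Lambda=0$. Inequality \eqref{eq:block} holds for every curve of finite action, so we may take $[a,b]=[0,t]$ and minimize over $\gamma$ to get $u^{r\e}\le u^\e+2(n+3)\sqrt n\,Kr\e$. Step 4 then gives the theorem of Tran and Yu \cite{TY} with an explicit constant:
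\[
\|u^\e-u\|_{L^\infty(\R^n\times[0,\infty))}\le4(n+3)\sqrt n\,K\e.
\]
\end{remark}

\section{Proof of Theorem \ref{thm:static}}\label{sec:static}

\subsection{Preliminaries}
Let $M:=\sup|H(\cdot,\cdot,0)|$, and choose $R$ such that $H(x,y,p)>M$ whenever $|p|>R$. Testing \eqref{eq:cell} at the extrema of $\chi$ shows that $\min_yH(x,y,p)\le\overline H(x,p)\le\max_yH(x,y,p)$. Comparison with constants therefore gives $|\lambda v^\e|,|\lambda v|\le M$. The equations then imply that $v^\e$ and $v$ are $R$-Lipschitz.

\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{thm:static}]
We regard $v$ as a stationary solution of an effective Cauchy problem.

\medskip
Step 1: Apply Theorem \ref{thm:main}.
\medskip

Let $w^\e$ solve \eqref{eq:eps} with initial datum $v$ and Hamiltonian
\[
G(x,y,p):=H(x,y,p)+\lambda v(x).
\]
This Hamiltonian satisfies (H1)--(H4), with $\Lambda+R$ in place of $\Lambda$. Since $|G-H|\le M$ and $\|Dv\|_{L^\infty}\le R$, the corresponding constants $K$ and $B$ can be bounded in terms of $H$ alone. By \eqref{eq:cell}, $\overline G=\overline H+\lambda v$, so the solution of the effective problem is $v$ itself. With $T:=1/\lambda>1$, Theorem \ref{thm:main} gives
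\[
E:=\sup_{\R^n\times[0,T]}|w^\e-v|\le\frac{C\sqrt\e}{\lambda},\qquad C=C(n,H).
\]

\medskip
Step 2: Compare $w^\e$ with $v^\e$.
\medskip

In $\R^n\times(0,T)$, in the viscosity sense,
\[
-\lambda E\le w^\e_t+\lambda w^\e+H\Big(x,\frac x\e,Dw^\e\Big)\le\lambda E.
\]
Put $\rho:=\|v^\e-v\|_{L^\infty}<\infty$. The functions $w^\pm:=v^\e\pm(E+\rho e^{-\lambda t})$ solve
\[
w^\pm_t+\lambda w^\pm+H\Big(x,\frac x\e,Dw^\pm\Big)=\pm\lambda E,
\]
and $w^-\le w^\e\le w^+$ at $t=0$. By the comparison principle, $|w^\e(\cdot,T)-v^\e|\le E+\rho/e$. Hence $\rho\le2E+\rho/e$, and so $\rho\le4E\le4C\sqrt\e/\lambda$.
\end{proof}

\section*{Appendix}
For completeness we recall the proof of \eqref{eq:qual} by the perturbed test function method of Evans \cite{Ev}. By \eqref{eq:lip}, the Arzel\`a--Ascoli theorem and uniqueness for \eqref{eq:eff}, it is enough to show that any locally uniform limit $w$ of a sequence $u^{\e_j}$, $\e_j\to0$, solves \eqref{eq:eff}. Clearly $w(\cdot,0)=g$.

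Let $\phi$ be smooth, let $w-\phi$ have a strict local maximum at $(x_0,t_0)$ with $t_0>0$, and put $p:=D\phi(x_0,t_0)$. Suppose that $\phi_t(x_0,t_0)+\overline H(x_0,p)>0$. Let $\chi$ solve \eqref{eq:cell} at $(x_0,p)$. Since $\chi$ is Lipschitz, (H1) shows that $\phi^\e(x,t):=\phi(x,t)+\e\chi(x/\e)$ is a viscosity supersolution of the equation in \eqref{eq:eps} in a small cylinder $Q$ centered at $(x_0,t_0)$ and independent of $\e$. By comparison,
\[
(u^\e-\phi^\e)(x_0,t_0)\le\max_{\partial Q}\,(u^\e-\phi^\e).
\]
Letting $\e=\e_j\to0$ contradicts the strictness of the maximum. So $w$ is a subsolution, and the symmetric argument shows that it is a supersolution.

\end{document}
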